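\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Fix}{\mathrm{Fix}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{The Optimal Constant for Derangements in Large Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulman and Guralnick proved that the proportion of derangements in a
sufficiently large finite simple transitive group is at least $.016$. We show
that the best asymptotic constant is $\prod_{j\ge1}(1-2^{-j})=.28878\ldots$.
More precisely, the proportion is at least $1/3-o(1)$ outside four families of
$2$-transitive actions, and we compute the limit in each of these families.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ acting transitively on a set $X$ with $|X|>1$, write
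$\delta(G,X)$ for the proportion of derangements, that is, of elements fixing no
point of $X$. Jordan showed that $\delta(G,X)>0$. Cameron and Cohen \cite{CC}
showed that $\delta(G,X)\ge 1/|X|$, and sharply $2$-transitive groups attain this bound.

Simple groups (always finite and nonabelian here) behave very differently.
Boston et al.\ \cite{B} and Shalev conjectured that for them $\delta(G,X)$ has a
positive absolute lower bound. For alternating groups this follows from
\cite{D} and \cite{LP}. Fulman and Guralnick proved it for groups of Lie type
of bounded rank in \cite{FG1}, and in general in \cite{FG2,FG3,FG4}.

\begin{theorem}\cite[Theorem 1.1]{FG4}
We have $\delta(G,X)\ge .016$ for all but finitely many simple transitive groups.
\end{theorem}

Boston et al.\ had proposed the constant $2/7$. Burness noticed that the Tits group
has an action with $\delta(G,X)=89/325<2/7$. Burness and Fusari \cite{BF} proved
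the lower bound $89/325$ for primitive actions with solvable stabilizers, and showed that
the best asymptotic constant for alternating groups is $1/e$. For simple groups in
general, Harper's recent survey \cite{H} records the constant $.016$ and asks for the
asymptotically smallest value (see Conjecture 2.25 there and the discussion before it).
We determine that value. Put
$$c_q=\prod_{j\ge1}(1-q^{-j})^{q-1}.$$

\begin{theorem}\label{sharp}
Let $G_i$ be simple groups with $|G_i|\to\infty$, and let $X_i$ be a transitive
$G_i$-set with $|X_i|>1$. Then
$$\liminf\delta(G_i,X_i)\ge c_2=.28878\ldots,$$
and this constant is best possible.
\end{theorem}

In fact we find every limiting value below $1/3$. Call $(G,X)$ \emph{special} if either
\begin{enumerate}
\item[(a)] $G=PSL(m,q)$ with $q\in\{2,3,4\}$, and $X$ is the set of $1$-spaces or the set
of hyperplanes; or
\item[(b)] $G=Sp(2m,2)$, and a point stabilizer is $O^{\pm}(2m,2)$.
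\end{enumerate}

\begin{theorem}\label{main}
Let $(G_i,X_i)$ be as in Theorem \ref{sharp}.
\begin{enumerate}
\item If no $(G_i,X_i)$ is special, then $\liminf\delta(G_i,X_i)\ge1/3$. Equality
holds for $PSL(3,q)$ acting on $1$-spaces, with $q\to\infty$.
\item As $m\to\infty$, $\delta(G,X)$ tends to $c_q$ in case (a), and in case (b) to
$$\beta=\frac12\prod_{j\ \mathrm{odd}}(1-2^{-j})\ \sum_{a\ge0}\frac1{2^a|GL(a,2)|}.$$
\end{enumerate}
Thus the five smallest limiting values of $\delta(G,X)$ are
$$c_2=.2887\ldots,\quad c_3=.3137\ldots,\quad\beta=.3234\ldots,\quad
c_4=.3264\ldots,\quad 1/3.$$
\end{theorem}

The limits in case (a) are known; see Neumann and Praeger \cite{NeP}.

\begin{cor}\label{cor}
With finitely many exceptions, a simple transitive group has $\delta(G,X)>c_2$ unless
it is $PSL(m,2)$, $m$ odd, acting on $1$-spaces or hyperplanes. The bound
$\delta(G,X)\ge2/7$ proposed in \cite{B} has only finitely many counterexamples.
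\end{cor}

We do not determine the finitely many exceptions. In particular, the suggestion in
\cite{BF} that $\delta(G,X)\ge89/325$ for every simple group is proved here only for
sufficiently large groups.

Here is an outline of the proof, which depends on the classification of finite simple groups.
The results of Fulman and Guralnick dispose of most maximal subgroups. In bounded rank we follow
\cite[\S4]{FG1} in passing to a coset of the Weyl group, and we solve the resulting
problem with the best constant. In unbounded rank the main difficulty is the action
on small subspaces over small fields. The constant $.016$ of \cite{FG3} counts only regular
semisimple derangements. We count all elements, by attaching random labels
to the cycles of a random element of the Weyl group. One estimate (Lemma
\ref{few}) then covers all subspaces except some of dimension at most $3$. For those we
also use the unipotent part.

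The article is organized as follows. In \S\ref{alg} we recall two facts about
algebraic groups. Weyl groups are treated in \S\ref{weyl} and groups of bounded rank
in \S\ref{bounded}. Classical groups of large rank occupy \S\S\ref{eig}--\ref{irr}.
The proofs are completed in \S\ref{end}.

\section{Algebraic Groups}\label{alg}

Our reference for this section is \cite{Ca}. Let $\bG$ be a connected reductive group in
characteristic $p$, with Weyl group $W$ and Steinberg endomorphism $F$. In all the cases we
need, $F$ acts on the character lattice $\Lambda$ of a maximally split torus as
$q\sigma$, where $\sigma$ is an isometry of $\Lambda\otimes\mathbb R$ of finite order normalizing
$W$. (For Suzuki and Ree groups $q$ is irrational.) The $\bG^F$-classes of $F$-stable
maximal tori correspond to the $W$-classes in the coset $W\sigma$. Let $T_x$ be the
group of fixed points of a torus of \emph{type} $x\in W\sigma$. Its character group is
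$\Lambda/(qx-1)\Lambda$.

The next lemma is a form of the counting principle of Lehrer \cite{Le} and of Isaacs,
Kantor and Spaltenstein \cite{IKS}; see \cite[Theorem 1.3]{NiP}.

\begin{lemma}\label{torus}
Choose $x\in W\sigma$, then $t\in T_x$, then a unipotent $u\in C^\circ_{\bG}(t)^F$, each
uniformly at random. The class of $tu$ is distributed as the class of a uniformly random
element of $\bG^F$.
\end{lemma}

\begin{proof}
Let $s\in\bG^F$ be semisimple and $C=C^\circ_{\bG}(s)$. By Steinberg's theorems
\cite[3.4.1, 6.6.1]{Ca}, the number of unipotent elements of $C^F$ and the number of
$F$-stable maximal tori of $C$ both equal $|C^F|_p^2$. So the number of elements with
semisimple part $s$ is the number of $F$-stable maximal tori containing $s$. Hence the
semisimple part of a random element is distributed as $t$ in a random pair $(T,t)$, where $T$ is an
$F$-stable maximal torus and $t\in T^F$. The tori of type $x$ account for $|\bG^F|/|C_W(x)|$
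pairs. Given the semisimple part, the unipotent part is uniform.
\end{proof}

There are $|\bG^F|/(|Z^\circ(\bG)^F|q^l)$ regular unipotent elements in $\bG^F$, where $l$ is
the semisimple rank \cite[5.1.9]{Ca}. This gives:

\begin{lemma}\label{regular}
The proportion of unipotent elements which have a single Jordan block is
$\prod_{i=2}^j(1-q^{-i})$ in $GL(j,q)$, is $\prod_{i=2}^j(1-(-q)^{-i})$ in $GU(j,q)$, and is
$\prod_{i=1}^j(1-q^{-2i})$ in $Sp(2j,q)$ and, for $q$ odd, in $SO(2j+1,q)$.
\end{lemma}

\section{Weyl Groups}\label{weyl}

We use the following orbit count \cite[Lemma 7.1]{FG1}, here and in \S\ref{forms}. If $N$
has index $2$ in a permutation group $M$, the average number of fixed points of an element
of $M\setminus N$ is the number of common orbits of $M$ and $N$. Recall also that for $m\ge3$ the subgroup
$\Omega^\pm(2m,2)$ of $O^\pm(2m,2)$ consists of the $g$ whose fixed space $\Fix(g)$ has even dimension.

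\begin{lemma}\label{O2}
Let $m\ge3$ and $O=O^\pm(2m,2)$. On each of its two orbits of nonzero vectors, at least
$1/3$ of the elements of $O$ are derangements.
\end{lemma}

\begin{proof}
Let $f(g)=|\Fix(g)|$. The subgroup $\Omega$ has three orbits on vectors, so $f$ has average $3$
on $\Omega$. There $f=1$ or $f\ge4$, so $f=1$ on at least a third of $\Omega$.

On $O\setminus\Omega$ we have $f=2$ or $f\ge8$. Let $\Delta$ be either orbit of nonzero
vectors, and let $f_\Delta$ count the fixed points in $\Delta$. Its average on $O\setminus\Omega$ is $1$.
By Witt's theorem $O$ has at most six orbits on pairs $(v,w)$ with $v\in\Delta$: two with
$w\in\langle v\rangle$, and one for each choice of $Q(w)$ and of the inner product of $v$ and $w$.
So $f_\Delta(8-f)/6$ has average at least $1/3$ on $O\setminus\Omega$. This function is $1$ if
$\Fix(g)=\{0,v\}$ with $v\in\Delta$, and is at most $0$ otherwise. Hence at least a third of
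$O\setminus\Omega$ consists of derangements on the other orbit.
\end{proof}

\begin{theorem}\label{weylthm}
Let $\bG$ be simple. Let $R$ be a proper reflection subgroup of $W$, possibly trivial, and
let $x\in W\sigma$ normalize $R$. The proportion $d$ of elements of $W\sigma$ which have no
$W$-conjugate in $Rx$ is at least $1/3$.
\end{theorem}

\begin{proof}
We begin with two reductions.

(A) Suppose that an element of $W\setminus R$ stabilizes $Rx$ under conjugation. Since $R$ does so too,
$Rx$ has at most $|W|/(2|R|)$ conjugates, and $d\ge1/2$. In particular, if $-1\in W$ we
may assume that $-1\in R$.

(B) Suppose that $\sigma\in\pm W$. After a change of sign, $W\sigma=W$. If $N_W(R)\ne R$, then
$Rx$ has a nontrivial centralizer in $N_W(R)/R$, and (A) applies. Otherwise $Rx=R$, and enlarging
$R$ does not increase $d$. So it suffices to prove $\delta(W,W/R)\ge1/3$ for self-normalizing
maximal reflection subgroups $R$. This is clear if $|W:R|\le3$.

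We refer to \cite{DPR} for the lists of reflection subgroups.

\emph{Types $A_{n-1}$ and ${}^2A_{n-1}$.} By (B) we may take $R=S_k\times S_{n-k}$.
Dixon \cite{D} proved that at most $2/3$ of the elements of $S_n$ fix a $k$-set, for $0<k<n$.

\emph{Types $B_n$, $C_n$, $D_n$ and ${}^2D_n$.} Here $W\sigma\subseteq W(B_n)$, and
$W\sigma$ maps onto $S_n$ with fibers of equal size. If the image of $R$ is proper, apply type $A$.
Otherwise $R$ is $W(D_n)$ or a $W(B_n)$-conjugate of $S_n$. If $W=W(B_n)$, then $Rx$ lies in
one coset of $W(D_n)$, so $d\ge1/2$. If $W=W(D_n)$ with $n\ge4$, we may take $R=S_n$, and then
$Rx$ is $S_n$ or $-S_n$. In any conjugate of an element of $Rx$, the sign of a cycle is
determined by its length. This holds for at most half of the elements of $W\sigma$ lying over a permutation
with two or more cycles. So $d\ge(1-1/n)/2>1/3$.

\emph{Types $G_2$ and $F_4$.} The maximal reflection subgroups containing $-1$ have types
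$A_1\tilde A_1$, $B_4$ and $C_4$. All have index $3$.

\emph{Types $E_6$, ${}^2E_6$ and $E_8$.} In $E_8$ the maximal reflection subgroups containing
$-1$ have types $D_8$ and $A_1E_7$. In $E_6$ the maximal ones have types $D_5$, $A_1A_5$ and
$A_2^3$, and the last is not self-normalizing. On the root lattice modulo $2$, $W$ induces
$O^+(8,2)$ or $O^-(6,2)$. The four remaining subgroups are the stabilizers of nonzero
vectors, with orbits of lengths $135$, $120$, $27$ and $36$ \cite{At}. Apply Lemma \ref{O2}.

\emph{Type $E_7$.} Only $A_1D_6$ contains $-1$. The action is that of $Sp(6,2)$ on its $63$
nonzero vectors. This group has semisimple classes without eigenvalue $1$ whose centralizers are
$GL(1,8)$, $GU(1,8)$ and $GU(3,2)$. The proportion of elements with semisimple part in one of
these classes is $1/7+1/9+64/648>1/3$.

In the remaining types $-1\in W$, so we assume that $-1\in R$.

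\emph{Types ${}^2B_2$, ${}^2G_2$ and ${}^3D_4$.} In type ${}^2B_2$, $x$ interchanges long and short
reflections. Then $R$ contains one of each and $R=W$, a contradiction. In the other two cases $R$ has type
$A_1\tilde A_1$ or $A_1^4$. There are three such subgroups, and $W$ induces $S_3$ on them. So a third of
the elements of $W\sigma$ normalize none of them, whereas every element of $Rx$ normalizes $R$.

\emph{Type ${}^2F_4$.} There is a surjection $(\pi_1,\pi_2):W\to S_3\times S_3$ sending long
reflections to transpositions in the first factor and short ones to transpositions in the second.
The involution $\sigma$ interchanges the factors. The image of $R$ is a product $R_1\times R_2$ of reflection subgroups.
It is proper, because $R$ lies in a subgroup of type $B_4$ or $C_4$, and these contain the kernel.
Since $x$ normalizes $R$, we have $|R_1|=|R_2|$, so $R_1\ne S_3$. The map
$y\mapsto\pi_1(y^2)$ from $W\sigma$ to $S_3$ has fibers of equal size, respects conjugacy, and
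takes $Rx$ into $R_1\pi_1(x^2)$. Now apply type $A_2$.
\end{proof}

\section{Groups of Bounded Rank}\label{bounded}

\begin{theorem}\label{bdd}
For simple groups $G$ of a fixed Lie type, $\delta(G,X)\ge1/3-o(1)$ as $q\to\infty$, uniformly
in the nontrivial transitive $G$-set $X$.
\end{theorem}

\begin{proof}
Replace $G$ by $\bG^F$ with $\bG$ simply connected. We may assume that the stabilizer $H$ is maximal.
Say that $H$ has maximal rank if $H=Y^F$ for a proper closed $F$-stable subgroup $Y$
containing a maximal torus. By \cite[Theorem 3.2]{FG1}, the union of the maximal subgroups which do not have
maximal rank has size $o(|G|)$. So let $H=Y^F$ have maximal rank.

Let $S$ be an $F$-stable maximal torus of $Y^\circ$, of type $x$. Identify $W$ with $N_{\bG}(S)/S$,
and put $R=N_{Y^\circ}(S)/S$. This is the Weyl group of the reductive quotient of $Y^\circ$, so it is
a reflection subgroup normalized by $x$. It is proper, since otherwise that quotient would have as many
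roots as $\bG$, forcing $Y=\bG$. Every $F$-stable maximal torus of $Y^\circ$ has type
in $Rx$, up to $W$-conjugacy. By the Frattini argument, $|Y:Y^\circ|$ divides $N=|W|$.

Let $\ell$ be the least length of a nonzero vector in $\Lambda$. For $y\in W\sigma$, every nonzero vector of
$(qy-1)\Lambda$ has length at least $(q-1)\ell$. So for each root $\alpha$, the character $N\alpha$ of $T_y$
has order at least $(q-1)\ell/(N|\alpha|)$. Hence $t^N$ is regular for all but a proportion $O(1/q)$ of the
$t\in T_y$. By Lemma \ref{torus}, with probability $1-O(1/q)$ a random $g\in G$ is semisimple and $g^N$ lies in a unique
maximal torus $T(g)$. Up to the same error, the type of $T(g)$ is the class of a uniform element of $W\sigma$.

If such a $g$ lies in $Y$, then $g^N$ lies in a maximal torus of $Y^\circ$, which must be $T(g)$.
So $g$ is a derangement unless the type of $T(g)$ is conjugate into $Rx$. Apply Theorem \ref{weylthm}.
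\end{proof}

For $SL(3,q)$ on $1$-spaces, such a $g$ is a derangement exactly when its type is a $3$-cycle. So in this
case $\delta(G,X)\to1/3$.

\section{Eigenvalues in Classical Groups}\label{eig}

In \S\S\ref{eig}--\ref{irr}, $G$ is one of
$$SL(m,q),\quad SU(m,q),\quad Sp(2m,q),\quad \Omega(2m+1,q)\ (q\text{ odd}),\quad\Omega^\pm(2m,q).$$
Its natural module $V$ has dimension $n$ over $K$, where $K=\F_{q^2}$ in the unitary case and $K=\F_q$ otherwise.
We let $m\to\infty$, and \emph{every term $o(1)$ is uniform in $q$}.

Let $\bG$ be $GL$, $Sp$ or the connected group $SO$. Then $G$ is normal in $\bG^F$, of index
at most $q+1$ and prime to $p$. The type of a maximal torus is a permutation of $m$ points in the linear and unitary cases.
In the other cases it is a signed permutation, and for $\Omega^\pm(2m,q)$ the product of the signs of its cycles is $\pm$.
The group $T_x$ is a direct product of cyclic groups of roots of unity, one for each cycle. We call the component $t$
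of an element of $T_x$ at a cycle the \emph{label} of the cycle. For a $d$-cycle, the order of the factor, the eigenvalues
it contributes (with $0\le i<d$), and what we call the \emph{value} of the cycle are as follows.
$$
\begin{array}{l|c|c|c}
&\text{order}&\text{eigenvalues}&\text{value}\\\hline
\text{linear}&q^d-1&t^{q^i}&t\\
\text{unitary}&q^d-(-1)^d&t^{(-q)^i}&t\\
\text{symplectic or orthogonal, sign }\epsilon&q^d-\epsilon&t^{\pm q^i}&t+t^{-1}
\end{array}
$$
In the last row, the factor acts on a nondegenerate $2d$-space. In the orthogonal case this space has type $\epsilon$. In the
symplectic case with $q$ even, the factor preserves a quadratic form of type $\epsilon$ on it which polarizes to the symplectic form. In
$\Omega(2m+1,q)$ there is one further eigenvalue $1$.

We generate a random $g\in G$ by Lemma \ref{torus}, conditioned on the torus element lying in $G$, and we speak of the cycles and
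labels of $g$. Each cyclic factor maps onto $\bG^F/G$, by the determinant or the spinor norm. So after the conditioning
$x$ is still uniform, and the labels on all cycles but any chosen one are still independent and uniform. The conditioning multiplies
any probability by at most $q+1$.

The \emph{reduced eigenvalues} of $g$ are its $m$ eigenvalues in the linear and unitary cases. In the other cases
they are the $m$ numbers $\lambda+\lambda^{-1}$, one for each pair of eigenvalues $\lambda^{\pm1}$, with the further
eigenvalue $1$ omitted. They are always counted with multiplicity. Let $\phi(a)=a^{-q}$ in the unitary case and $\phi(a)=a^q$ otherwise.
The \emph{degree} of $a$ is the length of its $\phi$-orbit. A $d$-cycle of value $a$ contributes the reduced eigenvalues
$a,\phi(a),\ldots,\phi^{d-1}(a)$, and the degree of $a$ divides $d$. Call the cycle \emph{deficient} if this degree is less than $d$.
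Let $s_d$ be the probability that a $d$-cycle with uniform sign and label is deficient.

\begin{lemma}\label{def}
We have $s_d=O(q^{-d/2})$ and $\sum_{d\ge3}s_d/d<.26$.
\end{lemma}

\begin{proof}
Each value has probability at most $1/(q^d-1)$, and $\phi^j$ has at most $q^j+1$ fixed points. So
$$s_d\le\sum_{\ell\mid d,\ \ell\text{ prime}}\frac{q^{d/\ell}+1}{q^d-1},$$
which gives the first claim. Using the exact numbers of fixed points,
$$s_3\le\max\Big\{\frac{q+1}{q^3+1},\frac q{q^3-1}\Big\}\le\frac13,\qquad s_4\le\frac{q^2}{q^4-1}\le\frac4{15}.$$
For $d\ge5$ we use the general bound, whose terms are largest when $q=2$. The sum of
$(2^j+1)/(\ell j(2^{\ell j}-1))$ over $\ell j\ge5$ is less than $.038$ for $\ell=2$, less than $.016$ for $\ell=3$, and less than
$.024$ for all $\ell\ge5$ together. Finally $1/9+1/15+.078<.26$.
\end{proof}

In the \emph{Poisson model}, the numbers of $d$-cycles for $d\ge1$ are independent Poisson variables with means $1/d$. Each cycle
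independently receives a uniform sign (where relevant) and then a uniform label. Disjoint kinds of labeled cycles therefore occur in
independent Poisson numbers.

\begin{lemma}\label{poisson}
Fix $k$, and record the lengths, signs and labels of the cycles whose values have degree at most $k$. The distributions of
this record for $g\in G$ and in the Poisson model differ by $o(1)$ in total variation. For $Sp(2m,q)$ and $\Omega(2m+1,q)$, the
product of all the signs is, up to $o(1)$, uniform and independent of the record.
\end{lemma}

\begin{proof}
Fix $L\ge k$. The numbers of $d$-cycles, $d\le L$, in a random permutation converge to independent Poisson variables with means $1/d$ \cite{AT}.
With probability $1-o(1)$ there is a longer cycle. That cycle absorbs the condition on the labels, and the condition on the signs if there is one.
If there is no condition on the signs, its sign makes their product uniform. So the assertions hold for the cycles of length at most $L$.
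A longer cycle in the record is deficient. In either model, the expected number of these is
$O(q\sum_{d>L}s_d)=O(q^{1-L/2})$. Let $L\to\infty$.
\end{proof}

Let $A$ be the set of possible values of degree $1$. For $a\in A$, let $m_a$ be the multiplicity of $a$ as a reduced eigenvalue. Let $V_a$
be the generalized $a$-eigenspace of $g$ in the linear and unitary cases, and of $g+g^{-1}$ otherwise. The connected centralizer of
the semisimple part of $g$ has a direct factor acting on $V_a$. This factor, and the mean number of $d$-cycles of value $a$ in
the Poisson model, are as follows.
\begin{enumerate}
\item[(i)] In the linear case, or if $a=t+t^{-1}$ with $t\in\F_q^*$ and $t\ne\pm1$: the factor is $GL(m_a,q)$ and the mean is $1/(d(q^d-1))$.
\item[(ii)] In the unitary case, or if $a=t+t^{-1}$ with $t^{q+1}=1$ and $t\ne\pm1$: the factor is $GU(m_a,q)$ and the mean is $1/(d(q^d-(-1)^d))$.
\item[(iii)] If $a=t+t^{-1}=\pm2$: the factor is $Sp(V_a)$ or $SO(V_a)$ and the mean is $q^d/(d(q^{2d}-1))$.
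\end{enumerate}
Let $\mu_a$ be the mean for $d=1$, and $\nu_a$ the sum of the means for $d\ge2$. Then $\sum_{a\in A}\mu_a=1$. In case (iii) we write simply $\mu$ and $\nu$.
Both decrease with $q$, and
\begin{equation}\label{nu}
\mu=\frac q{q^2-1},\qquad e^{-\mu-\nu}=\prod_{j\ \mathrm{odd}}(1-q^{-j}),\qquad \nu<.21,\ .08,\ .04\ \text{ for }q=2,3,4.
\end{equation}

Call $a\in A$ \emph{harmless} if $m_a=0$, or if $m_a\ge2$ and $V_a$ is a cyclic $K[g]$-module. In the second case $V_a$ has no
proper nonzero invariant nondegenerate subspace. Indeed, such a subspace and its orthogonal complement in $V_a$ would share an eigenvalue.
Likewise, in the linear case $V_a$ is indecomposable.

\begin{lemma}\label{harmless}
In the Poisson model, with unipotent parts chosen as in Lemma \ref{torus}, the events that the various $a\in A$ are harmless are independent. Each has probability
at least $e^{-\mu_a}$, unless the factor on $V_a$ is an even-dimensional orthogonal group.
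\end{lemma}

\begin{proof}
Cycles with different values are independent, and so are the unipotent parts in different factors. The module $V_a$ is cyclic if the unipotent part is regular in its factor.
By Lemma \ref{regular}, the probability that it is not regular is at most
$$\frac1{q(q-1)}\le\frac1q,\qquad\frac1{q^2}\le\frac1{q+2},\qquad\frac1{q^2-1}\le\frac q{q^2+q-1}$$
in cases (i), (ii), (iii). Each right side equals $\mu_a/(1+\mu_a)$, which is at most $1-e^{-\mu_a}$.
With probability $1-e^{-\nu_a}$ some cycle of length at least $2$ has value $a$, and then $m_a\ge2$. So $a$ is harmless with probability at least
$e^{-\mu_a-\nu_a}+(1-e^{-\nu_a})e^{-\mu_a}=e^{-\mu_a}$.
\end{proof}

\section{Subspace Stabilizers}\label{sub}

\begin{lemma}\label{few}
Fix $k\ge2$. With probability at least $.344-o(1)$, fewer than $k$ of the reduced eigenvalues of $g$ have degree at most $k$.
\end{lemma}

\begin{proof}
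By Lemma \ref{poisson} we may work in the Poisson model. Let $\Sigma$ be the total length of the cycles of length at most $k$, and let
$H_k=1+1/2+\cdots+1/k$. For $0\le j\le k$ we have the standard identity
$$\Pr(\Sigma=j)=e^{-H_k}\sum_{n_1+2n_2+\cdots=j}\ \prod_d\frac1{d^{n_d}n_d!}=e^{-H_k},$$
by the class equation of $S_j$. So $\Pr(\Sigma<k)=ke^{-H_k}$. This increases with $k$, and hence is at least $2e^{-3/2}$.
Independently, with probability at least $e^{-.26}$ no cycle longer than $k$ is deficient, by Lemma \ref{def}. The two events together imply the conclusion,
and $2e^{-1.76}>.344$.
\end{proof}

In the linear case we regard every subspace as totally singular.

\begin{theorem}\label{subspace}
Fix $j\ge1$. Let $X$ be a $G$-orbit of totally singular or nondegenerate $j$-spaces, or of nonsingular $1$-spaces when $G$ is orthogonal and $q$ is even.
If $G$ is linear and $j=1$, then $\delta(G,X)=c_q+o(1)$, and $c_q>1/3$ for $q\ge5$. In all other cases $\delta(G,X)\ge1/3-o(1)$.
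\end{theorem}

\begin{proof}
Put $k=2j$ for totally singular spaces in the unitary case, $k=\lfloor j/2\rfloor$ for nondegenerate spaces in the symplectic and orthogonal
cases, and $k=j$ otherwise. Suppose that $k\ge2$ and that $g$ fixes $U\in X$. We claim that $g$ has at least $k$ reduced eigenvalues of degree at most $k$.

In the linear case, and for nondegenerate $U$ in the unitary case, the eigenvalues on $U$ form a $\phi$-invariant multiset of size $k$. For totally singular $U$ in the other groups,
the reduced eigenvalues on $U\oplus V/U^\perp$ do so. Finally let $U$ be nondegenerate and $G$ symplectic or orthogonal. Suppose that on $U$ there are $r$ pairs of eigenvalues other than $\pm1$, and that
$1$ and $-1$ have multiplicities $u$ and $u'$ (take $u'=0$ for $q$ even). The pairs give $r$ reduced eigenvalues of degree at most $r\le k$. For $q$ odd, $-1$ has even
multiplicity on $V$. So at least $\lfloor u/2\rfloor+\lceil u'/2\rceil\ge k-r$ reduced eigenvalues equal $\pm2$. This proves the claim.

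Lemma \ref{few} now settles all cases with $k\ge2$. Six cases remain, and we compute each in the Poisson model. Let $\kappa=\gcd(2,q-1)$.

(1) \emph{Linear groups, $j=1$.} An element is a derangement if and only if no cycle has its label in $\F_q$. This has probability
$$\exp\Big(-\sum_{d\ge1}\frac{q-1}{d(q^d-1)}\Big)=c_q.$$
The left side increases with $q$, and $c_5>.334$.

(2) \emph{Nondegenerate $1$-spaces for unitary groups, and nondegenerate $2$-spaces for symplectic groups.} An invariant subspace of this kind lies in some $V_a$.
So $g$ is a derangement if every $a$ is harmless. By Lemma \ref{harmless} this has probability at least $1/e$.

(3) \emph{Singular $1$-spaces for symplectic and orthogonal groups, and the other orbits with $j=1$ or $3$ that remain for $\Omega^\pm(2m,q)$.}
Suppose that no label lies in $\F_q$. Then $g$ has no eigenvalue in $\F_q$, except that in odd dimension it has a simple eigenvalue $1$ with a nonsingular eigenvector.
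An isometry of a nondegenerate $3$-space has an eigenvalue $\pm1$. So $g$ is a derangement. Since $\kappa/(q^d+1)\le2^{-d}$, the probability is
$$\exp\Big(-\sum_{d\ge1}\frac1{2d}\Big(\frac{q-1}{q^d-1}+\frac\kappa{q^d+1}\Big)\Big)\ge\sqrt{c_2/2}>1/3.$$

In the last three cases $G$ is orthogonal and $X$ consists of nondegenerate spaces of dimension at most $3$. If such a space $U$ is invariant, it is
the orthogonal sum of the nondegenerate spaces $U\cap V_a$, $a\in A$.

(4) \emph{Odd dimension, $j=2$ or $3$.} Suppose that $m_{-2}=0$ and that every other $a$ is harmless. Then $U\cap V_a=0$ unless $a=2$ and $\dim V_2=1$. So $g$ is a derangement.
By Lemma \ref{harmless} and \eqref{nu}, the probability is at least $e^{-1-\nu}>e^{-1.08}>1/3$.

(5) \emph{Odd dimension, $j=1$.} Let $U^\perp$ have type $\epsilon$ for $U\in X$. Suppose that $m_{-2}=0$. If $m_2=0$, the only invariant nondegenerate $1$-space is $V_2$.
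In this case $g$ is a derangement provided that the product of the signs is $-\epsilon$. If $m_2\ge1$, then $g$ is a derangement provided that it has a single Jordan block on $V_2$. This has
conditional probability at least $7/8$, by Lemma \ref{regular}. Put $z=e^{-\mu-\nu}$, so that $5/8<z<1$. The total probability is at least
$$z\Big(\frac z2+\frac78(1-z)\Big)=\frac{z(7-3z)}8>.4.$$

(6) \emph{Even dimension, $j=2$.} Let the spaces in $X$ have type $\epsilon$. Suppose that every $a\ne\pm2$ is harmless. Suppose also that either no cycle has value $\pm2$, or exactly one
does and it is a $1$-cycle of sign $-\epsilon$. Then $V_2+V_{-2}$ is zero or a $2$-space of type $-\epsilon$, so $g$ is a derangement. The probability is at least
$$e^{-1-\kappa\nu}\Big(1+\frac\kappa{2(q+1)}\Big).$$
By \eqref{nu} this exceeds $\frac76e^{-1.21}$ for $q=2$, exceeds $\frac54e^{-1.16}$ for $q=3$, and exceeds $e^{-1.08}$ for $q\ge4$. All three numbers are greater than $1/3$.
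\end{proof}

\section{Quadratic Forms}\label{forms}

Let $G=Sp(2m,q)$ with $q$ even. Let $X$ be the set of quadratic forms of type $\epsilon$ which polarize to the symplectic form $B$. The stabilizer is $O^\epsilon(2m,q)$.
For $q=2$ we use moments of the number of fixed vectors, as studied in \cite{FS}. The idea of combining such moments with a parity condition appears in
work of Heath-Brown on Selmer groups \cite{HB}. We need Euler's identity, valid for $r>1$:
\begin{equation}\label{euler}
\prod_{i\ge1}(1-zr^{-i})=\sum_{j\ge0}\frac{(-z)^j}{(r-1)(r^2-1)\cdots(r^j-1)}.
\end{equation}

\begin{theorem}\label{quad}
If $q\ge4$, then $\delta(G,X)\ge.36-o(1)$. If $q=2$, then $\delta(G,X)\to\beta$.
\end{theorem}

\begin{proof}
Two quadratic forms polarizing to $B$ differ by the square of a linear form. So if $g$ has no eigenvalue $1$, its semisimple part fixes exactly one of them, and the type of this form is the product of the signs.
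By Lemma \ref{poisson}, $\delta(G,X)\ge\frac12e^{-\mu-\nu}-o(1)$. With \eqref{nu}, this proves the first assertion.

Now let $q=2$. Every $g\in G$ fixes a form. Indeed, for any $Q$ the function $Q(gv)+Q(v)$ is linear and vanishes on $\Fix(g)$. So it equals $\lambda(gv+v)$ for a linear form $\lambda$, and $g$ fixes $Q+\lambda$.
If $g$ fixes $Q$, the forms fixed by $g$ are the $Q+B(v,\cdot)$ with $v\in\Fix(g)$. Such a form has the same type as $Q$ if and only if $Q(v)=0$. So $g$ is a derangement if and only if it fixes a form of type $-\epsilon$ which vanishes on
$\Fix(g)$, and then it fixes exactly $|\Fix(g)|$ such forms. Let $O=O^{-\epsilon}(2m,2)$. Counting pairs $(g,Q)$ gives
\begin{equation}\label{sum}
\delta(G,X)=\sum_{a\ge0}2^{-a}p_a,
\end{equation}
where $p_a$ is the proportion of elements of $O$ whose fixed space is totally singular of dimension $a$.

Let $O_a$ be the coset of $\Omega=\Omega^{-\epsilon}(2m,2)$ on which $\dim\Fix(g)\equiv a\pmod 2$. Let $N_a(g)$ be the number of totally singular $a$-spaces in $\Fix(g)$. Put
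$$\psi(z)=\prod_{i\ge1}\frac{1-4^{-i}z}{1-4^{-i}}=\sum_{j\ge0}\psi_jz^j.$$
Then $\psi(1)=1$, and $\psi(4^i)=0$ for $i\ge1$. So on $O_a$, the function $N_a(g)\psi(|\Fix(g)|/2^a)$ is the indicator of the event defining $p_a$. Therefore
$$2|GL(a,2)|\,p_a=\sum_{j\ge0}\psi_j2^{-aj}M_{a,j}.$$
Here $M_{a,j}$ is the average over $O_a$ of the number of fixed tuples $(u_1,\ldots,u_a,v_1,\ldots,v_j)$ of vectors in which the $u_i$ form a basis of a totally singular space.

By Witt's theorem, the $O$-orbit of a tuple is determined by its linear relations and the quadratic form on its span. If the span has dimension $a+s$, there are ${j\brack s}_22^{a(j-s)}$ possibilities for the relations,
and $2^{as+s(s+1)/2}$ for the form. By the $q$-binomial theorem the total is $2^{aj}b_j$, where
$$b_j=\sum_{s=0}^j{j\brack s}_22^{s(s+1)/2}=\prod_{i=1}^j(2^i+1).$$
An average over $O_a$ is at most twice the average over $O$, so $M_{a,j}\le2\cdot2^{aj}b_j$ for every $m$. If $m$ is large in terms of $a+j$, all the possibilities occur. Moreover each tuple is then fixed by a reflection, so $O$ and $\Omega$ have the same orbits.
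In this case $M_{a,j}=2^{aj}b_j$.

By \eqref{euler} with $r=4$,
$$\psi_jb_j=\frac{(-1)^j}{(2-1)(2^2-1)\cdots(2^j-1)}\prod_{i\ge1}(1-4^{-i})^{-1}.$$
These terms are absolutely summable. Dominated convergence and \eqref{euler} with $r=2$ give
$$2|GL(a,2)|\,p_a\longrightarrow\prod_{i\ge1}\frac{1-2^{-i}}{1-4^{-i}}=\prod_{j\ \mathrm{odd}}(1-2^{-j}).$$
Since $p_a\le1$, we may pass to the limit in \eqref{sum}.
\end{proof}

\section{Irreducible Subgroups}\label{irr}

Along a sequence of pairs $H\le G$, call $H$ \emph{negligible} in $G$ if the union of its conjugates has size $o(|G|)$. We quote the following results of Fulman and Guralnick.

\begin{theorem}\label{FG}
As $m\to\infty$, the following subgroups are negligible, uniformly in $q$.
\begin{enumerate}
\item The stabilizer in $G$ of a totally singular or nondegenerate $j$-space, where $j\le n/2$ and $j\to\infty$.
\item An irreducible maximal subgroup of $G$, other than an extension field subgroup or $O^\pm(2m,q)<Sp(2m,q)$ with $q$ even.
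\item An irreducible subgroup of $GL(m,q)$ which does not contain $SL(m,q)$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.1]{FG3}; see also \cite[Theorems 2.2--2.5]{FG4}. Part (2) is \cite[Theorem 1.3]{FG4} for imprimitive subgroups, and is proved in \cite{FG2} for the others (see \cite[\S1]{FG4}).
Part (3) is \cite[Theorem 1.4]{FG4}. For extension field subgroups, \cite{FG4} proves negligibility in the linear case and announces it in general. We include a proof.

\begin{lemma}\label{ext}
Suppose that $V$ is a vector space over an extension $E/K$ of prime degree $b$, and that $H\le G$ acts $E$-semilinearly. Then $H$ is negligible.
\end{lemma}

\begin{proof}
Let $Z$ count the cycles of $g$ whose length $d$ is prime to $2b$ and satisfies $\sqrt m\le d\le m/3$, and whose sign, if any, is positive. Its mean $\lambda$ is at least a constant multiple of $\log m$.
Any two such lengths have sum less than $m$, so $Z(Z-1)$ has mean $\lambda^2$. By Chebyshev's inequality, $\Pr(Z=0)\le1/\lambda=o(1)$.

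Choose such a cycle, with length $d$ and label $t$. The map $t\mapsto t^b$ is at most $b$-to-one, and $b\le n$. So the label $t^b$ would make the cycle deficient with probability $O(qnq^{-d/2})$.
Similarly, $t^b$ equals an eigenvalue of $g^b$ not contributed by this cycle with probability $O(qn^2q^{-d})$. Both bounds are $o(1)$. Outside these events, $t^b$ is a simple eigenvalue of $g^b$.
Its minimal polynomial $f$ over $K$ has degree $d$ (in the unitary case this uses that $d$ is odd). Hence $\dim_K\ker f(g^b)=d$.

On the other hand, if $h\in H$ then $h^b$ is $E$-linear, so $b$ divides $\dim_K\ker f(h^b)$. Thus $g$ is not conjugate into $H$.
\end{proof}

\section{Proofs of the Main Results}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is contained in Theorems \ref{subspace} and \ref{quad}. The example in part (1) was given in \S\ref{bounded}. For the lower bound we may pass to subsequences.
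Alternating groups satisfy $\liminf\delta\ge1/e$ by \cite[Theorem A]{BF}, and groups of bounded rank are covered by Theorem \ref{bdd}. So let $G$ be as in \S\ref{eig}, with $m\to\infty$. Let $J$ be a point stabilizer.

Suppose first that $J$ is maximal. If $J$ is reducible, it stabilizes a subspace of one of the kinds in Theorem \ref{subspace}. By duality we may assume that its dimension $j$ is at most $n/2$. Apply Theorem \ref{subspace} if $j$ is
constant, and Theorem \ref{FG}(1) if $j\to\infty$. If $J$ is irreducible, apply Theorem \ref{quad}, Theorem \ref{FG}(2) or Lemma \ref{ext}.

Enlarging the stabilizer does not increase $\delta$. So it remains to treat the case where $J$ is maximal in a subgroup $H$ for which $(G,G/H)$ is special. We use two elementary facts. If $J$ is normal in $H$, then it has at most $|G:H|$
conjugates, so $\delta(G,G/J)\ge1/2$. Also, a negligible subgroup of any subgroup of $G$ is negligible in $G$.

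Let $G=Sp(2m,2)$, $H=O^\pm(2m,2)$ and $\Omega=\Omega^\pm(2m,2)$. We may assume that $J\ne\Omega$. If $J$ is reducible, it lies in a subspace stabilizer of $G$, and we are done. Otherwise, by Clifford's theorem, the proper subgroup $J\cap\Omega$ of $\Omega$
either is irreducible or has an irreducible submodule of dimension $m$. Such a submodule is nondegenerate or totally singular. By Theorem \ref{FG} and Lemma \ref{ext}, $J\cap\Omega$ is negligible in $\Omega$, and so in $G$.
Every element of $J\setminus\Omega$ has eigenvalue $1$. So almost every element of $G$ without eigenvalue $1$ is a derangement. By \eqref{nu}, $\delta(G,G/J)\ge.41-o(1)$.

Now let $G=SL(m,q)$. By duality we may assume that $H=PL$ is the stabilizer of a $1$-space $U$, with unipotent radical $P$ and Levi subgroup $L\cong GL(m-1,q)$. If $J$ does not contain the abelian minimal normal subgroup $P$, then it is a complement to $P$.
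Since $H^1(SL(m-1,q),P)=0$ for $m\ge5$ \cite{Be}, we have $H^1(L,P)=0$, and $J$ is conjugate to $L$. An element for which every $a$ is harmless has no invariant direct summand of dimension $1$.
So $\delta(G,G/J)\ge1/e-o(1)$, by Lemma \ref{harmless}.

Finally suppose that $P\le J$, and regard $J/P$ as a subgroup of $GL(V/U)$. If it contains $SL(V/U)$, then $J$ is normal in $H$. If it does not, and it is irreducible, then $J$ is negligible by Theorem \ref{FG}(3).
If it is reducible, then $J$ fixes a $j$-space containing $U$, with $2\le j\le m-1$. For $j\le m-2$ the action on $j$-spaces is not special, and has been dealt with. For $j=m-1$, every element of $J$ has at least two eigenvalues in $\F_q$, counted with multiplicity,
and Lemma \ref{few} applies with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} and Corollary \ref{cor}]
Since $2/7<c_2<c_3<\beta<c_4<1/3$, Theorem \ref{main} gives Theorem \ref{sharp} and the assertion about $2/7$. It also gives $\delta(G,X)>c_2$ for all large $G$, apart from $PSL(m,2)$ on $1$-spaces or hyperplanes.
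For these actions, M\"obius inversion over the subspaces of the fixed space gives the known formula (see \cite{NeP})
$$\delta(G,X)=\sum_{j=0}^m\frac{(-1)^j2^{j(j-1)/2}}{|GL(j,2)|}=\sum_{j=0}^m\frac{(-1)^j}{(2-1)(2^2-1)\cdots(2^j-1)}.$$
By \eqref{euler} this is a partial sum of an alternating series for $c_2$. It is greater than $c_2$ for $m$ even and smaller for $m$ odd.
\end{proof}

\end{document}
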